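\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\Path}{\operatorname{Path}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\XX}{\mathcal{X}}

\title{A short proof of the gap theorem for nonsymmetric operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qi, Xu, Zhang and Zhao proved that the Gelfand-Kirillov dimension of a
finitely generated locally finite nonsymmetric operad never lies in the
interval $(1,2)$. We give a short self-contained proof, in which the
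analysis of periodic monomials is replaced by the pigeonhole principle
and the exchange of one vertex. Bergman's gap theorem for algebras is
not used and comes out as a special case. The proof also gives the
optimal threshold in the quantitative form of the theorem.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
\label{sec0}

All vector spaces are over an arbitrary field $\FF$. A nonsymmetric
operad $\PP=\{\PP(n)\}_{n\geq 0}$ is \emph{locally finite} if
$\dim\PP(n)<\infty$ for every $n$. The growth of such an operad is
measured by its \emph{Gelfand-Kirillov dimension} \cite{KP15, BYZ20},
\[
\GK(\PP):=\limsup_{n\to\infty}\;\log_n\Big(\sum_{i=0}^n\dim\PP(i)\Big).
\]

For associative algebras, Bergman showed that the corresponding
invariant takes no value in $(1,2)$, see \cite[Theorem 2.5]{KL00}.
Behind this lies a gap in the growth of sets of words. It goes back to
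Morse-Hedlund \cite{MH38} for the factors of a bi-infinite word, and was
also proved for arbitrary languages by Ehrenfeucht-Rozenberg
\cite{ER82}. Sharper bounds are in \cite{KK93, BB05} and a compact proof
is in \cite{CN09}. Qi-Xu-Zhang-Zhao extended Bergman's theorem to
nonsymmetric operads \cite[Theorem 0.1]{QXZZ20}. Theirs is the only
earlier proof that we know of. The recent gap theorem for symmetric
operads \cite{LQXZZZ26} uses their result as an input.

The purpose of this paper is to give a simpler proof. It yields the
theorem in the following slightly stronger form, where generators of all
arities, including $0$ and $1$, are allowed.

\begin{theorem}
\label{thm0.1}
Every finitely generated locally finite nonsymmetric operad $\PP$
satisfies one of the following.
\begin{enumerate}
\item[(1)]
The sequence $\{\dim\PP(n)\}_{n\geq0}$ is bounded.
\item[(2)]
There is $c>0$ such that $\sum_{i=0}^n\dim\PP(i)\geq cn^2$ for all
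$n\gg0$.
\end{enumerate}
In particular, $\GK(\PP)\leq 1$ or $\GK(\PP)\geq 2$.
\end{theorem}

A single inequality is enough to force case (1).

\begin{theorem}
\label{thm0.2}
Let $\PP$ be a nonsymmetric operad generated by finitely many elements
of positive arity, and let $F_n$ be the span of $\id$ and the composites
of at most $n$ generators. Suppose that $\dim F_d/F_{d-1}\leq d-1$ for
some $d\geq1$.
\begin{enumerate}
\item[(1)]
The sequence $\{\dim F_n/F_{n-1}\}_{n\geq1}$ is bounded.
\item[(2)]
If $\PP$ is locally finite, then $\{\dim\PP(n)\}_{n\geq0}$ is bounded.
\end{enumerate}
\end{theorem}

In \cite[Theorem 4.11]{QXZZ20} the hypothesis has $d-3$ in place of
$d-1$, and the conclusion is a linear bound on
$\sum_{i\leq n}\dim\PP(i)$. The value $d-1$ is optimal
[Example \ref{ex3.1}].

The proof in \cite{QXZZ20} first shows, by two counting arguments, that
a large basis monomial is a chain with a bounded piece at each end. It
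then counts the chains by adapting Bergman's induction on periodic words
to trees. We avoid periods altogether. If there are fewer than $d$ basis
monomials with $d$ vertices, then by the pigeonhole principle there is a
$k<d$ such that, in these monomials, the lowest $k$ levels determine the
next level. Away from the two ends of a large basis monomial, this one
rule both forbids branching and dictates each vertex from the $k$
vertices below it. So the monomial is determined by its two ends and its
size.

Several ingredients are borrowed. The pigeonhole step is a variant of
the Morse-Hedlund argument. Its closest relatives known to us are the
proof in \cite{CN09}, which works with words that can be prolonged by a
fixed number of letters, and the count of subtrees of given height in an
infinite tree, as in \cite[Section 3]{GG08}. From \cite{QXZZ20} we keep
the first of the two counting arguments (Lemma 4.8 there), the cutting of
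a tree into three pieces (Lemma 4.10), and the passage to a connected
suboperad (Lemma 3.2). The monomial order is a version of the
path-lexicographic order of Hoffbeck \cite{Hof10} and
Dotsenko-Khoroshkin \cite{DK10}. All that we need of these ideas is
proved below.

Section \ref{sec1} fixes notation and proves two standard reductions.
Both theorems are proved in Section \ref{sec2}. Section \ref{sec3} has
an example and some comments.

\section{Preliminaries}
\label{sec1}

We abbreviate ``nonsymmetric'' to ``ns''. For ns operads and their
partial compositions $\circ_i$, see \cite[Chapter 3]{BD16}.

\subsection{Tree monomials}

An \emph{alphabet} is a set $\XX$ of letters, each with an arity. A
\emph{tree monomial} in $\XX$ is a finite rooted tree whose vertices are
labelled by letters, with the following extra data. A vertex $v$ whose
label has arity $r=:\Ar(v)$ has \emph{slots} $1,\dots,r$, and each child
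of $v$ occupies one of these slots, different children occupying
different slots. The empty slots are the \emph{leaves}; they are not
counted as vertices. Monomials are identified when they are isomorphic
by a map preserving labels and slots.

The \emph{weight} of a monomial $T$ is the number of its vertices, and
its \emph{arity} is the number of its leaves, namely
\begin{equation}
\label{E1.0.1}\tag{E1.0.1}
\Ar(T)=1+\sum_{v\in T}(\Ar(v)-1).
\end{equation}
We also allow the trivial monomial, of weight $0$ and arity $1$. The
monomial $S\circ_iT$ is obtained by placing the root of $T$ in the $i$th
leaf of $S$, counted from the left. The tree monomials form a basis of
the free ns operad on $\XX$. Thus, if $\XX$ generates $\PP$, each
monomial has a \emph{value} in $\PP$, and these values span $\PP$.

The root has \emph{height} $1$, its children have height $2$, and so on.
The height of a monomial is the greatest height of its vertices. A
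\emph{chain} is a sequence of vertices, each after the first being a
child of the preceding one. A vertex is not counted among its own
descendants.

A nonempty connected set of vertices of $T$, with the inherited labels
and slots, is a \emph{submonomial} of $T$. We write $T|_j$ for the
submonomial formed by the vertices of height at most $j$. A set $W$ of
monomials is \emph{hereditary} if it contains all submonomials of its
members. We write $W_n$ for the set of its members of weight $n$.

\subsection{Two reductions}

The first lemma is the usual construction of normal monomials.

\begin{lemma}
\label{lem1.1}
Let $\PP$ be a ns operad generated by a finite alphabet $\XX$ with no
letter of arity $0$, and let $F_n$ be as in Theorem \ref{thm0.2}. There
is a hereditary set $W$ such that, for every $n$, the values of the
monomials in $W_0\cup\dots\cup W_n$ form a basis of $F_n$.
\end{lemma}

\begin{proof}
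To each leaf of $T$ attach the word of pairs (label, slot) met on the
way from the root to that leaf. Let $\Path(T)$ list these words from
left to right. It determines $T$, because every vertex lies on the way
to some leaf. If $\Path(S)=(u_1,\dots,u_p)$ and
$\Path(T)=(w_1,\dots,w_q)$, then $q\geq1$ and
\[
\Path(S\circ_iT)=(u_1,\dots,u_{i-1},\,u_iw_1,\dots,u_iw_q,\,
u_{i+1},\dots,u_p).
\]
Order words by length and then lexicographically. Order the monomials of
each arity by weight and then lexicographically by $\Path$. By the
formula, $S\circ_iT$ is strictly increasing in each of $S$ and $T$.

Let $W$ consist of the monomials whose value is not a linear combination
of values of smaller monomials. Since weights are compared first and
there are finitely many monomials of each weight, $W$ gives the required
bases. A monomial $T$ is obtained from any of its submonomials $S$ by
partial compositions with other monomials. If $S\notin W$, these
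compositions turn an expression of $S$ by smaller monomials into one of
$T$, so $T\notin W$. Hence $W$ is hereditary.
\end{proof}

The second lemma removes the generators of arity $0$ and $1$.

\begin{lemma}
\label{lem1.2}
Let $\PP$ be a ns operad generated by elements of arity at most $t$,
where $t\geq2$. For $n\geq2$, the space $\PP(n)$ is spanned by
composites of at most $n-1$ elements of $\PP(2)\cup\dots\cup\PP(t)$.
\end{lemma}

\begin{proof}
Take a composite of generators that has arity $n$. Write it as the value
of a tree monomial of least weight with labels in
$\PP(0)\cup\dots\cup\PP(t)$. A vertex of arity at most $1$ would have a
neighbour, as $n\geq2$. Composing the two labels would merge them into
one vertex of arity at most $t$, contrary to minimality. So all vertices
have arity at least $2$, and by \eqref{E1.0.1} there are at most $n-1$
of them.
\end{proof}

\section{Bergman's gap theorem}
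\label{sec2}

\subsection{Hereditary sets of tree monomials}

In this subsection $W$ is a hereditary set of tree monomials in a finite
alphabet $\XX$.

\begin{lemma}
\label{lem2.1}
Suppose $0<|W_d|<d$. There is an integer $k$ with $1\leq k<d$ such that,
for all $S,S'\in W_d$,
\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
S|_k=S'|_k\quad\Longrightarrow\quad S|_{k+1}=S'|_{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $G_j=\{S|_j: S\in W_d\}$. Truncation maps $G_{j+1}$ onto $G_j$, so
\[
1\leq|G_1|\leq|G_2|\leq\dots\leq|G_d|<d.
\]
Hence $|G_k|=|G_{k+1}|$ for some $k<d$, and then $G_{k+1}\to G_k$ is
injective.
\end{proof}

Call a vertex \emph{tall} if it is the first vertex of a chain with $d$
vertices.

\begin{lemma}
\label{lem2.2}
Let $d$ and $k$ be as in Lemma \ref{lem2.1}, and let $T\in W$.
\begin{enumerate}
\item[(1)]
The tall vertices of $T$ form a chain $v_1,\dots,v_m$, possibly empty,
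in which $v_i$ has height $i$.
\item[(2)]
For $k\leq i<m$, the vertex $v_{i+1}$ is the only child of $v_i$. Its
label and the slot it occupies are determined by the submonomial
$\{v_{i-k+1},\dots,v_i\}$, through a rule independent of $T$ and $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The parent of a tall vertex is tall, so it suffices to show that no
vertex $v$ has two tall children. Otherwise choose a chain with $d$
vertices starting at each of them. For $0\leq s\leq d-1$, take $v$, the
first $s$ vertices of the left chain and the first $d-1-s$ vertices of
the right chain. These $d$ submonomials belong to $W_d$. They are
distinct, since they have different numbers of vertices above the slot
of $v$ that carries the left chain. This contradicts $|W_d|<d$.

(2) Since $v_{i+1}$ is tall and $k+1\leq d$, the chain
$v_{i-k+1},\dots,v_{i+1}$ is the beginning of a chain $S$ with $d$
vertices. Then $S\in W_d$, so $S|_k$ determines $S|_{k+1}$ by
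\eqref{E2.1.1}. This is the required rule.

Suppose $v_i$ has another child $u$. Remove the last vertex from $S$ and
add $u$ (Figure \ref{fig1}). As $d>k$, the result is a submonomial
$S'\in W_d$ with $S'|_k=S|_k$. But the slot of $v_i$ that holds $u$ is
occupied in $S'|_{k+1}$ and empty in $S|_{k+1}$, contradicting
\eqref{E2.1.1}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65,
  vx/.style={draw,thick,circle,minimum size=6pt,inner sep=0pt}]
\node[vx] (a1) at (0,0) {};
\node[vx,label=left:$v_i$] (a2) at (0,1) {};
\node[vx,label=left:$v_{i+1}$] (a3) at (-0.6,2) {};
\node[vx] (a4) at (-0.6,3) {};
\draw (a1)--(a2)--(a3)--(a4);
\node at (0,-0.8) {$S$};
\node[vx] (b1) at (6,0) {};
\node[vx,label=left:$v_i$] (b2) at (6,1) {};
\node[vx,label=left:$v_{i+1}$] (b3) at (5.4,2) {};
\node[vx,label=right:$u$] (b4) at (6.6,2) {};
\draw (b1)--(b2)--(b3);
\draw (b2)--(b4);
\node at (6,-0.8) {$S'$};
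\end{tikzpicture}
\caption{The exchange for $d=4$ and $k=2$, with leaves omitted}
\label{fig1}
\end{figure}

\begin{lemma}
\label{lem2.3}
Suppose $|W_d|<d$ for some $d\geq1$. Then $W$ has a bounded number of
members of each weight. If every letter has arity at least $2$, then $W$
also has a bounded number of members of each arity.
\end{lemma}

\begin{proof}
If $W_d$ is empty, then so is $W_n$ for all $n\geq d$, and $W$ is
finite. Otherwise let $T\in W$ and use the notation of Lemma
\ref{lem2.2}. For $j\geq1$, a vertex of height $j+d-1$ has a tall
ancestor of height $j$; so $j\leq m$ and the vertex descends from $v_j$.
In particular $T$ has height less than $m+d$. There are finitely many
monomials of height less than $2d$, so we may discard those $T$ with
$m\leq k$.

Suppose $m>k$. Let $B$ be $T$ with the descendants of $v_k$ removed, and
let $C$ consist of $v_m$ and its descendants. By the previous paragraph,
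$B$ has height less than $k+d$ and $C$ has height at most $d$. So the
triple $(B,v_k,C)$ takes only finitely many values as $T$ varies.

By Lemma \ref{lem2.2}(2), $T$ consists of $B$, the chain
$v_{k+1},\dots,v_{m-1}$, and $C$. Moreover $(B,v_k)$ determines
$v_1,\dots,v_k$, and then the labels and slots of
$v_{k+1},v_{k+2},\dots$ one after another. Thus $T$ is determined by its
triple and $m$. For a fixed triple, increasing $m$ only adds vertices to
the middle chain. This strictly increases the weight and, if all letters
have arity at least $2$, also the arity, by \eqref{E1.0.1}. So each
triple accounts for at most one member of each weight and, in the latter
case, of each arity.
\end{proof}

\subsection{Gap theorem for ns operads}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
Let $t\geq2$ bound the arities of the generators. By Lemma \ref{lem1.2},
the suboperad
\[
\QQ=(0,\,\FF\id,\,\PP(2),\,\PP(3),\,\dots)
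\]
is generated by the union $\XX$ of bases of $\PP(2),\dots,\PP(t)$, which
is finite. Apply Lemma \ref{lem1.1} to $\QQ$ and $\XX$. For $n\geq2$,
the resulting set $W$ has exactly $\dim\PP(n)$ members of arity $n$.

If $|W_d|<d$ for some $d\geq1$, then (1) holds by Lemma \ref{lem2.3}.
Otherwise, since a monomial of weight $d\geq 1$ has arity at most $td$,
\[
\sum_{i=0}^{n}\dim\PP(i)\;\geq\;\sum_{d=1}^{\lfloor n/t\rfloor}|W_d|
\;\geq\;\sum_{d=1}^{\lfloor n/t\rfloor}d
\;\geq\;\frac12\lfloor n/t\rfloor^2
\]
for all $n$, and (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
(1) The set $W$ of Lemma \ref{lem1.1} satisfies
$|W_n|=\dim F_n/F_{n-1}$, so Lemma \ref{lem2.3} applies.

(2) Let $t\geq2$ bound the arities of the generators, and choose
$s\geq 1$ such that $F_s$ contains $\PP(2),\dots,\PP(t)$. By Lemma
\ref{lem1.2}, $F_{sn}$ contains $\PP(2),\dots,\PP(n)$. Part (1) now
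gives $\sum_{i\leq n}\dim\PP(i)=O(n)$. This excludes case (2) of Theorem
\ref{thm0.1}, so case (1) holds.
\end{proof}

\section{Comments}
\label{sec3}

The set of monomials in \cite[Example 4.6]{QXZZ20} shows that $d-1$
cannot be replaced by $d$ in Theorem \ref{thm0.2}.

\begin{example}
\label{ex3.1}
Take one letter of arity $2$, and let $W$ consist of the trivial
monomial and the chains in which at most one vertex occupies a second
slot. Since $W$ is hereditary, the other monomials span an ideal of the
free ns operad. The quotient $\PP$ satisfies
$\dim F_n/F_{n-1}=\dim\PP(n+1)=n$ for all $n\geq1$, so $\GK(\PP)=2$.
\end{example}

\begin{remark}
\label{rem3.2}
A finitely generated associative algebra is a ns operad concentrated in
arity $1$, and $\{F_n\}$ is then its standard filtration. By Theorem
\ref{thm0.2}(1), either $\dim F_n/F_{n-1}\geq n$ for all $n\geq1$, or
these dimensions are bounded. This gives Bergman's gap theorem for
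algebras.
\end{remark}

\begin{remark}
\label{rem3.3}
Lemmas \ref{lem2.1} and \ref{lem2.2}(2) take the place of four lemmas of
\cite{QXZZ20}: the two on periods (4.3 and 4.4), the operadic version of
Bergman's induction (4.5), and the second counting argument (4.9). We
have made no attempt to optimize the bound in Lemma \ref{lem2.3}. For
words, the optimal bound is given in \cite{BB05}.
\end{remark}

\end{document}
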